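\documentclass[10pt]{amsart}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{\bf{Remark}}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sqf}{\mathrm{sf}}
\newcommand{\sqq}{\mathrm{sq}}
\newcommand{\rad}{\mathrm{rad}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title{A short proof of Yoo's theorem on rational Eisenstein primes}
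\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F33, 11F80, 11G18}
\keywords{Eisenstein ideals, cuspidal divisors, modular units}

\begin{abstract}
Let $\fm$ be a rational Eisenstein prime of the Hecke ring of weight $2$ and level $N$, whose residue characteristic $\ell$ is odd and satisfies $\ell^2\nmid N$. Yoo proved that $\fm$ is generated by $\ell$ and an explicit ideal $\cI^D_{M,N}$, that the index of this ideal agrees at $\ell$ with the order of a cuspidal divisor class, and hence that $\fm$ is in the support of the rational cuspidal group of $J_0(N)$. We give a short proof of his theorem, including the cases $\ell=3$ and $\ell\mid N$ and the supplement for $\ell=2$. The cuspidal divisor and the Eisenstein series both come from one modular unit. The order of the divisor is not computed beforehand, and the squarefree case is not assumed.
\end{abstract}
\maketitle
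\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $J_0(N)$ be the Jacobian of the modular curve $X_0(N)$ over $\Q$, and let $\T(N)$ be the ring of endomorphisms generated by all Hecke operators $T_n$. A maximal ideal $\fm\subset\T(N)$ of residue characteristic $\ell$ is \textsf{rational Eisenstein} if its semisimple Galois representation is $1\oplus\chi$, where $\chi$ is the mod $\ell$ cyclotomic character. It is \textsf{new} if it comes from the quotient of $\T(N)$ acting on the new quotient of $J_0(N)$. One would like to know whether every rational Eisenstein prime kills a nonzero point of $\cC(N)$, the group of rational points in the cuspidal subgroup of $J_0(N)$.

Mazur \cite{M77} settled this for prime level. Yoo treated squarefree level in \cite{Y16} and arbitrary level in \cite{Y19}. We recall the objects in his theorem. Write $N^{\sqf}$ (resp. $N^{\sqq}$) for the product of the primes that divide $N$ exactly once (resp. at least twice), and put $N^{\rad}=N^{\sqf}N^{\sqq}$. For coprime divisors $M\mid N^{\rad}$ and $D\mid N^{\sqq}$, put
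\[
\cI^D_{M,N}:=(T_p-a_p : p\text{ prime})\subseteq\T(N),\qquad
a_p:=\begin{cases}
p+1&\text{if } p\nmid N,\\
1&\text{if } p\mid M,\\
0&\text{if } p\mid D,\\
p&\text{otherwise}.
\end{cases}
\]
Let $N_0$ be obtained from $N$ by lowering to $1$ the exponent of each prime divisor of $M$. For $\delta\mid N_0$, let $(P_\delta)$ be the sum of the distinct cusps of $X_0(N_0)$ of the form $x/\delta$ with $\gcd(x,\delta)=1$. This divisor is defined over $\Q$. Let $C^D_{M,N}$ be the pullback of
\begin{equation}\label{eq:C}
\sum_{\delta\mid MD}\mu(\delta)\,\varphi\!\left(\frac{D}{\gcd(\delta,D)}\right)(P_\delta)
\end{equation}
under the map $X_0(N)\to X_0(N_0)$ induced by $z\mapsto z$, and let $\cC^D_{M,N}$ be its class. Here $\mu$ and $\varphi$ are the functions of M\"obius and Euler.

\begin{thm}[Yoo {\cite[Th. 1.3]{Y19}}]\label{thm:main}
Let $\fm\subset\T(N)$ be a rational Eisenstein prime of residue characteristic $\ell$. Let $M$ be the product of the primes $p\mid N$ with $T_p-1\in\fm$, and $D$ the product of the primes $p\mid N^{\sqq}$ with $T_p\in\fm$. Assume that $\ell^2\nmid N$. If $\ell=2$, assume also that $N^{\rad}/M$ is odd and greater than $1$. Then:
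\begin{enumerate}
\item $\fm=(\ell,\cI^D_{M,N})$ and $MD\neq1$.
\item $\T(N)/\cI^D_{M,N}\otimes\Z_\ell\simeq\Z/n\Z\otimes\Z_\ell$, where $n$ is the order of $\cC^D_{M,N}$.
\item If $\fm$ is new, then $D=N^{\sqq}$, and every prime $p\mid N^{\sqf}$ with $p\nmid M$ is $-1$ modulo $\ell$.
\item $\cC(N)[\fm]\neq0$.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem \ref{thm:class} gives (1) and (3), and Theorem \ref{thm:index} gives (2), in fact for any pair $(M,D)$ with $MD\neq 1$ that meets the hypotheses. Since $\fm$ is a proper ideal, (1) and (2) show that $\ell\mid n$. By Proposition \ref{prop:hecke}, the nonzero point $(n/\ell)\,\cC^D_{M,N}$ of $\cC(N)$ is killed by $\fm$.
\end{proof}

The proof in \cite{Y19} rests on three separate calculations. The order of $\cC^D_{M,N}$ is found from Ligozat's criterion by inverting the matrix of orders of eta quotients. The Hecke action is determined cusp by cusp. The residues of an Eisenstein series are followed through a tower of degeneracy maps. In addition, the inequality $MD\neq1$ and the case $M=N^{\rad}$ of (2) are reduced to theorems of \cite{Y16}.

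We replace the three calculations by one, the table in Section \ref{sec:divisor}. It describes a product $u$ of powers of the functions $\Delta(dz)$, whose divisor is $\cN\cdot C^D_{M,N}$ for an explicit integer $\cN$. If $m$ is the index of $\cI^D_{M,N}$, then (2) follows from the chain
\[
\max\{0,\val_\ell(\cN/24)\}\;\le\;\val_\ell(n)\;\le\;\val_\ell(m)\;\le\;\max\{0,\val_\ell(\cN/24)\}.
\]
The first inequality comes from Gauss's lemma. The second holds because $du/u$ is an eigenform. The third is the $q$-expansion principle, applied to a form $h$ or, when $M=N^{\rad}$, to $h(z)-h(pz)$. The inequality $MD\neq1$ comes from Kummer theory. No result of \cite{Y16} or \cite{Y19}, and no other theorem on Eisenstein ideals or cuspidal groups, is used. The general facts that we do use are stated in Section \ref{sec:background}.

The work closest in method is that of Ribet and Wake \cite{RW22}. For squarefree $N$ and $\ell\nmid6N$, they find the annihilator of the cuspidal group without computing its order. Building on Stevens \cite{St85}, they use the integrality of modular units and the Hecke equivariance of residues, and our first two inequalities use the same two ideas. Applying Gauss's lemma to modular units goes back to Kubert and Lang \cite{KL81}. Bounding an index by constant terms is the method of Mazur and Yoo. When $\ell\mid N^{\rad}/M$ we pass to level $N/\ell$, as Yoo does; the way we dispense with the coefficients of index divisible by $\ell$ is in the spirit of a lemma of Wiles \cite[Ch. 2]{Wi95}. The combination of Ribet's lattice lemma with Kummer theory is also familiar in this subject (cf. \cite{CE05}).

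Among other later papers, \cite{Y21} computes the indices of related ideals, and Ren \cite{Re19} proves an analogue of (4) for the full cuspidal group when $N$ is odd and $\ell\nmid 6N$. The recent preprint \cite{N26} identifies $\cC(N)$ with $J_0(N)(\Q)_{\mathrm{tors}}$ by a method that avoids Eisenstein ideals. We do not need these results.

\subsection{Notation}
The letters $p$ and $\ell$ stand for primes, $q=e^{2\pi iz}$, and $\Delta=q\prod_{j\geq1}(1-q^j)^{24}$. We write $M_2(N)\supset S_2(N)$ for the modular forms and the cusp forms of weight $2$ on $\Gamma_0(N)$, and $c_j(h)$ for the coefficient of $q^j$ in $h$. We fix decomposition groups $G_p\subset G_\Q=\operatorname{Gal}(\overline\Q/\Q)$. For a pair $(M,D)$ as above, we put $Q:=N^{\rad}/M$, so that $D\mid Q$, and
\[
\cN:=\prod_{p\mid M}(p-1)\prod_{p\mid Q/D}p^{e(p)-1}(p^2-1)\prod_{p\mid D}p^{e(p)-2}(p^2-1),\qquad e(p):=\val_p(N_0).
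\]

\section{Background}\label{sec:background}

\subsection{Cusps}
For $\delta\mid N$, a cusp $x/\delta$ of $X_0(N)$ in lowest terms has width $N/\gcd(\delta^2,N)$. For $h\in M_2(N)$ and $\gamma\in\SL_2(\Z)$, we denote the constant term of $h|_2\gamma$ by $h[\gamma\infty]$.

Let $\gamma$ have first column $(x,\delta)$ with $\delta\ge1$, let $d\geq1$, and put $t=\gcd(d,\delta)$. Then
$\left(\begin{smallmatrix}d&0\\0&1\end{smallmatrix}\right)\gamma=\gamma'\left(\begin{smallmatrix}t&*\\0&d/t\end{smallmatrix}\right)$
with $\gamma'\in\SL_2(\Z)$ and $\gamma'\infty=dx/\delta$. Consequently
\begin{gather}
\Delta(dz)|_{12}\gamma\ \text{ has order }t^2/d\text{ in }q,\label{eq:delta}\\
h(dz)\ \text{ has constant term }(t/d)^2\,h[dx/\delta]\text{ at }x/\delta.\label{eq:const}
\end{gather}

\subsection{The Hecke ring}\label{sec:hecke}
Let $\alpha,\beta:X_0(Np)\to X_0(N)$ be induced by $z\mapsto z$ and $z\mapsto pz$. As in \cite{Y19}, $T_p$ acts on divisors, and so on $J_0(N)$, by $\beta_*\alpha^*$. On the differentials $h\,dq/q$ with $h\in M_2(N)$, the same formula gives the classical operator $T_p$. This identifies $\T(N)$ with the Hecke ring of $S_2(N)$. The residue divisor of a differential is compatible with pullback and trace, so its formation commutes with $T_p$.

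The ring $\T(N)$ is free of finite rank over $\Z$, and for every additive map $\psi:\T(N)\to\Z$ the series $\sum_{j\geq1}\psi(T_j)q^j$ lies in $S_2(N)$ \cite[Th. 2.2]{R83}.

\subsection{Integrality of $q$-expansions}
We use three standard facts.
\begin{itemize}
\item[(Q1)] The cusp forms of any weight $\geq2$ on $\Gamma_0(N)$ have a basis in $\Z[[q]]$ \cite[Th. 3.52]{Sh71}. Multiplying by a power of $\Delta$, we see that a modular form or modular unit on $\Gamma_0(N)$ with rational coefficients has bounded denominators.
\item[(Q2)] Let $L$ be the largest power of $\ell$ dividing $N$. If $h\in M_2(N)$ has coefficients in $\Z_{(\ell)}$ and $\gamma\in\Gamma_0(L)$, then the coefficients of $h|_2\gamma$ are integral over $\Z_{(\ell)}$. This is the $q$-expansion principle in the form \cite[VII, Cor. 3.12]{DR73}.
\item[(Q3)] Let $\ell\nmid2N$. If $h\in M_2(N)$ has coefficients in $\Z_{(\ell)}$ and its reduction lies in $\F_\ell[[q^\ell]]$, then this reduction is constant. Indeed, by Katz \cite{Ka77}, a mod $\ell$ form killed by $q\frac{d}{dq}$ is a power of the Hasse invariant times the $\ell$-th power of a form, and here the latter has weight $0$ because $2<\ell$.
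\end{itemize}

\subsection{Newforms and their Galois representations}\label{sec:galois}
Let $g=\sum b_jq^j$ be a newform of weight $2$ on $\Gamma_0(N_g)$, and put
\[
F_p(X):=X^2-b_pX+p\ \text{ if }p\nmid N_g,\qquad F_p(X):=X-b_p\ \text{ if }p\mid N_g.
\]
By \cite{AL70}, $b_p=\pm1$ if $p\,\|\,N_g$ and $b_p=0$ if $p^2\mid N_g$. Moreover $S_2(N)$ is the direct sum, over the newforms $g$ with $N_g\mid N$, of the spaces spanned by the $g(dz)$ with $d\mid N/N_g$. On such a space $T_p=b_p$ for $p\nmid N$. For $p\mid N$, the operator $T_p$ is killed by $X^sF_p(X)$ for some $s\geq 0$, and one may take $s=0$ if $p\,\|\,N$.

Let $K/\Q_\ell$ be a finite extension containing the $b_j$, with ring of integers $\cO$ and residue field $k$. The two-dimensional representation $V$ of $G_\Q$ over $K$ attached to $g$ is irreducible and has the following local properties (see \cite[Th. 3.1]{DDT}, and also \cite[Th. 2]{Wi88} and \cite[Th. 2.6]{Ed92} for the prime $\ell$).
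\begin{itemize}
\item[(G1)] If $p$ is any prime and $a\in\cO^\times$ is a root of $F_p$, then $V|_{G_p}$ has an unramified quotient of dimension one on which arithmetic Frobenius acts by $a$.
\item[(G2)] If $\ell\nmid N_g$, then the reduction of any stable lattice in $V$ is finite flat at $\ell$. If in addition $b_\ell\notin\cO^\times$, this reduction is irreducible under $G_\ell$.
\end{itemize}
We also need two facts about extensions.
\begin{itemize}
\item[(G3)] If the semisimplified reduction of $V$ is $1\oplus\chi$, then some stable lattice reduces to a nonsplit extension $0\to k(\chi)\to W\to k\to0$ \cite[Prop. 2.1]{R76}.
\item[(G4)] Let $\ell$ be odd. Kummer theory and the valuations give $H^1(G_\Q,k(\chi))=\Q^\times\otimes k=\bigoplus_pk$. The $p$-th coordinate of the class of an extension $W$ vanishes if $W$ splits over the inertia group at $p$. The $\ell$-th coordinate vanishes if $W$ is finite flat at $\ell$, since $W$ is then \emph{peu ramifi\'e} \cite[Prop. 8.2]{Ed92}.
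\end{itemize}

\section{Rational Eisenstein primes}

\begin{thm}\label{thm:class}
Assertions (1) and (3) of Theorem \ref{thm:main} hold for every rational Eisenstein prime $\fm$, with no condition on $\ell$.
\end{thm}

\begin{proof}
A minimal prime contained in $\fm$ gives a homomorphism $\lambda:\T(N)\to\cO$, for a sufficiently large $K$, whose reduction has kernel $\fm$. It belongs to a newform $g$ with $N_g\mid N$. If $\fm$ is new, we can and do choose $\lambda$ so that $N_g=N$. Let $\epsilon(p)\in k$ be the reduction of $\lambda(T_p)$. The semisimplified reduction of $V$ is $1\oplus\chi$, so (G1) shows that
\begin{equation}\label{eq:root}
\text{a root of $F_p$ in $\cO^\times$ reduces to $1$ or to $p$.}
\end{equation}
For $p=\ell$ it reduces to $1$, because $\chi|_{G_\ell}$ is either ramified or trivial.

If $p\nmid N\ell$, then $\epsilon(p)=1+p$. If $\ell\nmid N$, then $b_\ell$ is a unit by (G2), so $F_\ell$ has a unit root congruent to $b_\ell$, and $\epsilon(\ell)=1=1+\ell$. If $p\mid N$, then $\epsilon(p)\in\{0,1,p\}$ by \eqref{eq:root}. If $p\,\|\,N$, then $\lambda(T_p)$ is a root of $F_p$ and so divides $p$; hence $\epsilon(p)=0$ forces $p=\ell$, and then $\epsilon(p)=p$. Thus $\epsilon(p)=a_p$ for all $p$, that is, $\fm\supseteq(\ell,\cI^D_{M,N})$. Equality holds because $\T(N)/(\ell,\cI^D_{M,N})$ is a quotient of $\F_\ell$.

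If $\fm$ is new, then $\lambda(T_p)=b_p$ for all $p$. So $\epsilon(p)=0$ for $p\mid N^{\sqq}$, and $\epsilon(p)=\pm1$ for $p\mid N^{\sqf}$. In the second case, $p\nmid M$ gives $p=\epsilon(p)=-1$ in $k$. This proves (3).

Finally, suppose that $M=D=1$. Then $\epsilon(p)=p\neq1$ in $k$ for all $p\mid N$, and $\ell^2\nmid N$. If $\ell=2$, then $N\mid2$ and $\T(N)=0$, which is absurd. So $\ell$ is odd. Also $\ell\nmid N_g$, since otherwise $0=\epsilon(\ell)=\pm1$. Take $W$ as in (G3). It is unramified at $p\nmid N\ell$, and finite flat at $\ell$ by (G2). If $p\mid N$ and $p\neq\ell$, then by (G1) it has a $G_p$-quotient on which Frobenius acts by $p\neq1$. The kernel is a line with trivial action, which is a complement to $k(\chi)$, so $W$ splits over $G_p$. By (G4) the class of $W$ is zero, a contradiction.
\end{proof}

\section{The cuspidal divisor $\cC^D_{M,N}$}\label{sec:divisor}
From now on, $M\mid N^{\rad}$ and $D\mid N^{\sqq}$ are any coprime divisors with $MD\neq1$.

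\subsection{A modular unit}
Define integers $r_d$ and a function $u$ by
\begin{equation}\label{eq:r}
\sum_{d\geq1}r_d\,d^{-s}:=\prod_{p\mid MD}(1-p^{-s})\prod_{p\mid Q}(p-p^{-s}),\qquad u(z):=\prod_d\Delta(dz)^{r_d}.
\end{equation}
Only divisors $d$ of $MDQ$ occur, $MDQ$ divides $N_0$, and $r_{MDQ}=\pm1$. Setting $s=0$ gives $\sum r_d=0$, because $MD\neq1$. So $u$ is a function on $X_0(N_0)$ whose zeros and poles are cusps.

By \eqref{eq:delta}, if $\gamma\in\SL_2(\Z)$ has first column $(x,\delta)$, then the order of $u(\gamma z)$ in $q$ is
\[
\nu(\delta):=\sum_dr_d\,\frac{\gcd(d,\delta)^2}{d}=\prod_{p\mid N}\nu_p(\val_p\delta).
\]
The factor $\nu_p(i)$ is obtained from the $p$-factor of \eqref{eq:r} on replacing $p^{-js}$ by $p^{2\min(i,j)-j}$:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|ccc}
&\text{$p$-factor of \eqref{eq:r}}&\nu_p(0)&\nu_p(1)&\nu_p(i),\ i\geq2\\ \hline
p\mid M&1-p^{-s}&(p-1)/p&1-p&1-p\\
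p\mid Q/D&p-p^{-s}&(p^2-1)/p&0&0\\
p\mid D&p-(p+1)p^{-s}+p^{-2s}&(p-1)(p^2-1)/p^2&1-p^2&0
\end{array}
\]

\begin{lem}\label{lem:div}
On $X_0(N)$ we have $\dv(u)=\cN\cdot C^D_{M,N}$. In particular $\cC^D_{M,N}$ is a torsion point of $J_0(N)$.
\end{lem}

\begin{proof}
Divisors of functions commute with pullback, so we may work on $X_0(N_0)$. There the order of $u$ at $x/\delta$, for $\delta\mid N_0$, is $\nu(\delta)$ times the width. This multiplies $\nu_p(i)$ by $p^{\max\{e(p)-2i,0\}}$. For $0\leq i\leq e(p)$, the three rows of the table become
\[
(p-1)\cdot(1,-1),\qquad p^{e(p)-1}(p^2-1)\cdot(1,0,\dots),\qquad p^{e(p)-2}(p^2-1)\cdot(p-1,-1,0,\dots).
\]
The scalars multiply to $\cN$, and the entries of the vectors multiply to the coefficients of \eqref{eq:C}.
\end{proof}

\subsection{A lower bound for the order}

\begin{prop}\label{prop:order}
The order $n$ of $\cC^D_{M,N}$ satisfies $\cN\mid24n$.
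\end{prop}

\begin{proof}
Let $w$ be the function on $X_0(N)$ with divisor $n\,C^D_{M,N}$ whose $q$-expansion has leading coefficient $1$. Then $w^{\cN}=u^n$ by Lemma \ref{lem:div}, so $w$ has rational coefficients by the binomial series. By (Q1) there is a least integer $b\geq1$ with $bw\in\Z((q))$. If a prime $p$ divided $b$, then $bw$ would be nonzero in the field $\F_p((q))$, while $(bw)^{\cN}=b^{\cN}u^n$ would be zero. So $b=1$.

A series in $\Z((q))$ with leading coefficient $1$ is uniquely a power of $q$ times a product $\prod_{j\geq1}(1-q^j)^{m_j}$ with $m_j\in\Z$. Writing $w$ in this way and comparing exponents in $w^{\cN}=u^n$, we get
\[
\cN m_j=24n\sum_{d\mid j}r_d\qquad(j\geq1).
\]
By M\"obius inversion, $\cN$ divides $24n\,r_d$ for every $d$. Now take $d=MDQ$.
\end{proof}

\section{The Eisenstein series $\cE$}

\subsection{Definition and Hecke action}
The differential $du/u$ has at most simple poles, all at cusps. So we may define $\cE\in M_2(N)$ by
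\[
\cE\,\frac{dq}{q}:=-\frac{1}{24Q}\,\frac{du}{u}.
\]

\begin{prop}\label{prop:hecke}
We have $c_j(\cE)\in\Z$ and $T_j\equiv c_j(\cE)$ modulo $\cI^D_{M,N}$ for all $j\geq1$. The ideal $\cI^D_{M,N}$ kills $\cC^D_{M,N}$.
\end{prop}

\begin{proof}
Since $d\Delta/\Delta=(1-24\sum_{j\geq1}\sigma_1(j)q^j)\,dq/q$, we get from \eqref{eq:r}
\begin{equation}\label{eq:euler}
\sum_{j\geq1}\frac{c_j(\cE)}{j^s}=\frac{\zeta(s)\zeta(s-1)}{Q}\sum_dr_d\,d^{1-s}
=\prod_{p\nmid N}\frac1{1-a_pp^{-s}+p^{1-2s}}\prod_{p\mid N}\frac1{1-a_pp^{-s}}.
\end{equation}
This is the Euler product of $\sum T_j\,j^{-s}$ with $a_p$ in place of $T_p$, which gives the first claim. It also shows that $T_p\cE-a_p\cE$ is constant, and hence zero as it has weight $2$. The residue divisor of $du/u$ is $\dv(u)=\cN\cdot C^D_{M,N}$. Taking residues (Section \ref{sec:hecke}), we obtain the equality of divisors $T_pC^D_{M,N}=a_pC^D_{M,N}$.
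\end{proof}

\subsection{The constant terms of $\cE$}

\begin{lem}\label{lem:constant}
Suppose that $\ell\nmid Q$, and let $L$ be the largest power of $\ell$ dividing $N$.
\begin{enumerate}
\item For $x/\delta$ in lowest terms, $\cE[x/\delta]$ is a rational number depending only on $\delta$.
\item $\val_\ell\cE[1/(DL)]=\val_\ell(\cN/24)$.
\item If $Q>1$, then $c_0(\cE)=0$.
\item If $p\mid M$ and $p\neq\ell$, then $\cE[1/(pL)]=-p\,\cE[1/L]$.
\end{enumerate}
\end{lem}

\begin{proof}
The logarithmic derivative of $u(\gamma z)$ gives $\cE[x/\delta]=-\nu(\delta)/(24Q)$, whence (1). The rest is read from the table. For (2), each factor of $\nu(DL)$ equals the corresponding factor of $\cN$ up to sign and a power of $p$, and up to sign alone if $p=\ell$. For (3), we have $c_0(\cE)=\cE[1/N]$, and $\nu_p(\val_pN)=0$ for $p\mid Q$. For (4), we have $\nu_p(1)=-p\,\nu_p(0)$.
\end{proof}

\section{The index of $\cI^D_{M,N}$}

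\begin{thm}\label{thm:index}
Assume that $MD\neq1$ and that one of the following holds:
\begin{itemize}
\item[(a)] $\ell\nmid Q$, and $Q>1$ if $\ell=2$;
\item[(b)] $\ell\mid Q$, $\ell$ is odd, and $\ell^2\nmid N$.
\end{itemize}
Let $n$ be the order of $\cC^D_{M,N}$. Then
\[
\T(N)/\cI^D_{M,N}\otimes\Z_\ell\simeq\Z/n\Z\otimes\Z_\ell\qquad\text{and}\qquad\val_\ell(n)=\max\{0,\val_\ell(\cN/24)\}.
\]
\end{thm}

The hypotheses of Theorem \ref{thm:main} imply (a) or (b). Case (a) also allows any power of $\ell$ in $N$ when $\ell\mid M$.

Call $h\in M_2(N)$ \textsf{almost integral} if its coefficients are rational and $c_j(h)\in\Z_{(\ell)}$ for all $j\geq1$, except that for $\ell\nmid2N$ we require this only of the $j$ prime to $\ell$.

\begin{lem}\label{lem:principle}
Let $h\in M_2(N)$ be almost integral with $c_0(h)=0$, and let $L$ be the largest power of $\ell$ dividing $N$. Then $h[1/\delta]$ is integral over $\Z_{(\ell)}$ whenever $L\mid\delta$.
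\end{lem}

\begin{proof}
By (Q1) there is a least $i\geq0$ with $\ell^ih\in\Z_{(\ell)}[[q]]$. If $i>0$, then $\ell\nmid2N$, and $\ell^ih$ reduces to a nonzero series in $\F_\ell[[q^\ell]]$ without constant term. This contradicts (Q3). So $i=0$, and (Q2) applies.
\end{proof}

\begin{lem}\label{lem:bound}
Assume (a). Let $a\geq1$ and $f\in S_2(N)$ be such that $h:=(\cE-f)/\ell^a$ is almost integral. Then $a\leq\val_\ell(\cN/24)$.
\end{lem}

\begin{proof}
The constant terms of $h$ are those of $\cE/\ell^a$, so they are described by Lemma \ref{lem:constant}. In particular $y:=h[1/(DL)]$ has valuation $\val_\ell(\cN/24)-a$, and we must show that $y\in\Z_{(\ell)}$. If $Q>1$, then $c_0(h)=0$ and this is Lemma \ref{lem:principle}.

Let $Q=1$, so that $\ell$ is odd, $D=1$ and $\cN=\prod_{p\mid M}(p-1)$. For any prime $p\neq\ell$, Lemma \ref{lem:principle} applies at level $Np$ to $h_p(z):=h(z)-h(pz)$. With \eqref{eq:const} we find
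\[
h_2[1/L]=y-y/4=3y/4\in\Z_{(\ell)}.
\]
Suppose that $y\notin\Z_{(\ell)}$. Then $\ell=3$ and $\val_3(y)=-1$, which means that $\val_3(\cN)=a\geq1$. So some $p\mid M$ is $1$ modulo $3$. For this prime,
\[
h_p[1/(pL)]=h[1/(pL)]-h[1/L]=-(p+1)y\in\Z_{(3)}.
\]
As $3\nmid p+1$, this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:index}]
By Proposition \ref{prop:hecke}, the ring $R:=\T(N)/\cI^D_{M,N}$ is a quotient of $\Z$, and it maps onto $\Z/n\Z$ through its action on $\langle\cC^D_{M,N}\rangle$. By Proposition \ref{prop:order}, $\val_\ell(\cN/24)\leq\val_\ell(n)$. It therefore suffices to show that if $R$ maps onto $\Z/\ell^a\Z$ with $a\geq1$, then $a\leq\val_\ell(\cN/24)$.

Lift $\T(N)\to R\to\Z/\ell^a\Z$ to an additive map $\psi:\T(N)\to\Z$, and let $f=\sum\psi(T_j)q^j\in S_2(N)$. Then
\[
c_j(f)\equiv c_j(\cE)\pmod{\ell^a}\qquad\text{for all }j\geq1.
\]
In case (a), Lemma \ref{lem:bound} finishes the proof.

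In case (b), we have $\ell\nmid MD$ and $a_\ell=\ell$. Let $\cE'$ and $\cN'$ be attached to the same pair $(M,D)$ at level $N'=N/\ell$, so that $\cN=(\ell^2-1)\cN'$. By Section \ref{sec:galois}, $T_\ell^2-1$ kills the summands of $S_2(N)$ with $\ell\mid N_g$ and preserves the others. Hence
\[
(T_\ell^2-1)f=(\ell^2-1)f_1(z)+f_2(\ell z)\qquad\text{with }f_1,f_2\in S_2(N').
\]
By (Q1), we may take $f_1$ and $f_2$ with rational coefficients. For $j$ prime to $\ell$, \eqref{eq:euler} gives
\[
(\ell^2-1)c_j(f_1)=c_{\ell^2j}(f)-c_j(f)\equiv(\ell^2-1)c_j(\cE)=(\ell^2-1)c_j(\cE')\pmod{\ell^a}.
\]
Since $\ell\nmid2N'$, the form $(\cE'-f_1)/\ell^a\in M_2(N')$ is almost integral. Lemma \ref{lem:bound} at level $N'$ now gives $a\leq\val_\ell(\cN'/24)=\val_\ell(\cN/24)$.
\end{proof}

\begin{rem}
Some condition at $\ell$ is necessary in Theorem \ref{thm:index}. For $(M,N,D)=(1,27,3)$, the divisor $C^3_{1,27}=2(P_1)-(P_3)$ is that of the modular function $\eta(z)^3\eta(9z)/\eta(3z)^4$, so $n=1$. But the elliptic curve $X_0(27)$ has a rational point of order $3$ and $T_2=T_3=0$, so $\T(27)/\cI^3_{1,27}\simeq\Z/3\Z$.
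\end{rem}

\end{document}
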